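# Bias correction in high-dimensional extremes

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the dimension $d$ is much larger than the sample size $n$, the empirical estimator of the stable tail dependence function breaks down at every threshold. The cause is a bias produced by unrelated extremes that fall in the same observation. We remove this bias with a rank-based estimator of the whole function, assembled from bias-corrected conditional probabilities. It selects both the thresholds and the conditioning variables from the data. Its uniform error depends on the dimension only through $\log d$, a locality index and the bias of low-dimensional margins. The index is small for sparse, factor, spatial and logistic models alike. For structures of bounded locality, the rate is that of bivariate bias correction with $n$ replaced by $n/\log d$, and it is minimax optimal. Locality is also necessary: it characterizes the families on which an upper confidence bound, valid whenever low-dimensional margins are close to their limits, can be accurate.

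## 1. Introduction

The risk that at least one of many components fails depends on how their extremes occur together. Let $X=(X^{(1)},\dots,X^{(d)})$ have continuous marginal distribution functions $F_1,\dots,F_d$, and put $E^{(j)}=-\log F_j(X^{(j)})$. These variables are standard exponential, and $E^{(j)}$ is small when $X^{(j)}$ is large. The stable tail dependence function (s.t.d.f.) is

$$L(x)=\lim_{t\downarrow0}t^{-1}\,\mathbb P\{E^{(j)}\le tx_j\text{ for some }j\},\qquad x\in\mathbb R_+^d. \tag{1}$$

Using $1-F_j(X^{(j)})$ instead of $E^{(j)}$ gives the same limit. For a sample of size $n$, let $R_{ij}$ be the rank of $X_i^{(j)}$ in decreasing order. The empirical estimator of Huang (1992) is

$$\hat L_k(x)=\frac1k\sum_{i=1}^n\mathbb 1\{R_{ij}\le kx_j\text{ for some }j\}. \tag{2}$$

For fixed $d$, its error consists of a random term of order $k^{-1/2}$ and a bias that grows with $k/n$. Fougères, de Haan and Mercadier (2015) showed that this bias can be estimated and subtracted, although it is an unknown function.

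In climate or financial data, $d$ often exceeds $n$, and the bias is then of another magnitude. If the components are independent, then $L(1,\dots,1)=d$, whereas $\hat L_k\le n/k$. As $d/n\to\infty$, the relative error tends to one for every $k$. The same is true of any combination of the $\hat L_k$ whose coefficients have a bounded absolute sum. Each observation contains many unrelated extremes, and (2) counts them only once.

This paper shows that the whole function $L$ can nevertheless be estimated, uniformly on the unit simplex, when $d$ is almost exponential in $n$. It also determines for which dependence structures this is possible. We associate with each s.t.d.f. a *locality index* $\psi_L(m)$. It measures what is lost when each extreme is compared with $m$ well-chosen components instead of all of them. There are three main results.

- Under a third-order condition on the margins of dimension $m+1$, with remainder $t^\tau$, our estimator has uniform error at most of order
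$$\psi_L(m)+\{m\log(dn)/n\}^{\tau/(1+2\tau)}.$$
It needs no threshold and no knowledge of which components interact (Theorem 4).
- For $\tau\le2$, both terms are necessary. The second is sharp when $m$ is bounded and $d\ge n$, and sharp up to a logarithm in general (Theorem 6).
- A family of s.t.d.f.'s admits accurate upper confidence bounds based on the convergence of low-dimensional margins if and only if $\psi_L(m)\to0$ uniformly on it. In that case $O(\log d)$ observations suffice (Theorem 7).

In fixed dimension, the best rate under a second-order condition is due to Drees and Huang (1998). The asymptotic theory of (2) is given by Einmahl, Krajina and Segers (2012), and further corrections by Beirlant et al. (2016). The finite-sample bound of Goix, Sabourin and Clémençon (2015) grows linearly with $d$ and leaves the bias untreated.

For $d$ larger than $n$, Bücher et al. (2026) control empirical s.t.d.f.'s simultaneously over many low-dimensional margins. Engelke, Lalancette and Volgushev (2021) recover the graphs of tree and Hüsler–Reiss models; see Engelke and Ivanovs (2021) for a review of sparse structures. We know of no earlier nonparametric estimator of the entire function that is consistent in this regime.

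Several ingredients are borrowed. The approximation behind $\psi_L$ is a higher-order form of the bound of Hunter (1976) and Worsley (1982). It is related to the runs approach to the extremal index (O'Brien, 1987; Smith and Weissman, 1994) and to Vecchia approximations of max-stable likelihoods (Huser, Stein and Zhong, 2024). The local correction is the extrapolation of Aitken (1926), and thresholds are chosen by the method of Lepski (1990).

Section 2 gives the assumptions and first results, and Section 3 constructs the estimator. Section 4 bounds the locality index for the usual models. Optimality and necessity are treated in Section 5. Section 6 concludes, and all proofs are in Section 7.

## 2. Notation, assumptions and first results

Let $X_1,\dots,X_n$ be independent copies of $X$, with $n\ge8$ and $d\ge2$. Write $\Delta=\{x\in\mathbb R_+^d:\sum_jx_j=1\}$ and $\|f\|=\sup_\Delta|f|$. The unit vectors are $\mathbf e_j$, and $x_N$ denotes $x$ with its coordinates outside $N$ set to zero.

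The *first-order condition*, assumed throughout, is that the limit (1) exists. There is then a finite measure $H$, carried by a bounded subset of $\mathbb R_+^d$, such that

$$L(x)=\int\max_jx_jw_j\,dH(w),\qquad\int w_j\,dH(w)=1. \tag{3}$$

Conversely, every such $H$ defines an s.t.d.f.; see Beirlant et al. (2004), Section 8.2.

A *pattern of size $m$* is a pair $(j,z)$, where $z\in[0,1]^d$ has $z_j=0$ and at most $m$ nonzero coordinates. Define

$$q_t(j,z)=t^{-1}\,\mathbb P\{E^{(j)}\le t,\ E^{(l)}>tz_l\text{ for all }l\}\in[0,1].$$

This is essentially the probability, given that component $j$ is extreme, that no component in the support of $z$ is. As $t\to0$ it converges to

$$p(j,z)=L(z+\mathbf e_j)-L(z)=\int\big(w_j-\max_lz_lw_l\big)_+\,dH(w). \tag{4}$$

Given $x$, write $l\prec j$ if $x_l<x_j$, or if $x_l=x_j$ and $l<j$. Adding the coordinates one at a time in this order, and using homogeneity, gives

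$$L(x)=\sum_{j:\,x_j>0}x_j\,p\big(j,\,x_{\{l\prec j\}}/x_j\big).$$

We keep only $m$ predecessors of each $j$, which we call its *witnesses*:

$$L^{[m]}(x)=\sum_{j:\,x_j>0}x_j\ \min_{N\subset\{l\prec j\},\ |N|\le m}p(j,x_N/x_j). \tag{5}$$

Since $p(j,z)$ is nonincreasing in $z$, we have $\sum_jx_j=L^{[0]}\ge L^{[1]}\ge\dots\ge L^{[d-1]}=L$. The witnesses may depend on $x$.

Fix $\rho_0\in(0,1]$. Two quantities govern our results.

- The *locality index* is $\psi_L(m)=\|L^{[m]}-L\|$.
- The *local residual bias* is
$$B_m(t)=\sup_{(j,z)}\ \inf_{\rho\ge\rho_0,\ M\in\mathbb R}\ \sup_{0<s\le t}\big|q_s(j,z)-p(j,z)-Ms^\rho\big|,$$
where the first supremum is over the patterns of size $m$.

The function $B_m$ is nondecreasing and at most one. It measures the bias that remains once a second-order term has been removed. The exponent $\rho$ may vary with the pattern, and $M$ may vanish or change sign. Only margins of dimension $m+1$ enter $B_m$, so the law of the whole vector may be far from its limit at all observable levels.

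**Remark 1.** Propositions 2 and 3 and Theorem 4 hold, with the same proofs, if $E^{(j)}$ is replaced by $1-F_j(X^{(j)})$ and $\hat E_{ij}$ below by $R_{ij}/(n+1)$. That is the scale used by Fougères, de Haan and Mercadier (2015). Suppose their third-order condition holds uniformly over the margins of dimension $m+1$, with $\alpha(1/t)=t^\rho$, $\rho\ge\rho_0$, and $(\alpha\beta)(1/t)=O(t^\tau)$. Then $B_m(t)\le ct^\tau$ in that scale. Note that our exponents are positive.

The exponential scale has the advantage that $B_m$ is controlled for all max-stable laws, smooth or not.

**Proposition 1.** *Suppose that $\mathbb P\{E^{(j)}>v_j\text{ for all }j\}=e^{-\Lambda(v)}$. Let $\beta$ be a nondecreasing function such that $|\Lambda(tz)-tL(z)|\le t\beta(t)$ for all $z\in[0,1]^d$ with at most $m+1$ nonzero coordinates. Then, for every $\tau\in(0,2]$,*

$$B_m(t)\le2\beta(t)+\{(m+1)t\}^\tau.$$

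*In particular, $B_m(t)\le(m+1)^2t^2$ for every max-stable law.*

Put $\hat E_{ij}=-\log\{1-R_{ij}/(n+1)\}$ and

$$\hat q_t(j,z)=\frac1{nt}\sum_{i=1}^n\mathbb 1\{\hat E_{ij}\le t,\ \hat E_{il}>tz_l\text{ for all }l\},\qquad\sigma_m(t)=\sqrt{\frac{m\log(dn)}{nt}}.$$

**Proposition 2.** *There are absolute constants $c_0\le1/2$ and $C$, and an event $\Omega_n$ of probability at least $1-1/(dn)$, on which the following holds. For all $m\ge1$, all patterns of size $m$ and all $t\le1/2$ with $\sigma=\sigma_m(t)\le c_0$,*

$$q_{(1+\sigma)t}(j,z)-C\sigma\ \le\ \hat q_t(j,z)\ \le\ q_{(1-\sigma)t}(j,z)+C\sigma.$$

The error due to ranks is thus absorbed in a small change of level. No derivative of $L$ is needed.

## 3. Bias reduction procedure

There are two biases to remove. The second-order bias is corrected pattern by pattern. The bias from coincident extremes is avoided by summing over components, as in (5).

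### 3.1. Correction of the local bias

Let $r_0=2^{\rho_0}$ and

$$\mathcal A(a_0,a_1,a_2)=a_0-\frac{a_1-a_0}{r-1},\qquad r=\max\Big(r_0,\ \frac{a_2-a_1}{a_1-a_0}\Big),$$

with $\mathcal A=a_0$ when $a_1=a_0$. Define $\hat p_t(j,z)$ as $\mathcal A(\hat q_t,\hat q_{2t},\hat q_{4t})$, truncated to $[0,1]$.

The second estimator of Fougères, de Haan and Mercadier (2015) has this form, with the ratio estimated at a separate level and under the assumption that $M$ does not vanish. The floor $r_0$ makes $\mathcal A$ globally Lipschitz, so that we need neither.

**Proposition 3.** *There is a constant $C_0$, depending only on $\rho_0$, such that on $\Omega_n$, for all $m\ge1$, all patterns of size $m$ and all $t\le1/8$,*

$$|\hat p_t(j,z)-p(j,z)|\le C_0\{B_m(8t)+\sigma_m(t)\}.$$

### 3.2. Choice of the thresholds

Fix $m\ge1$ and let $\mathcal T=\{2^{-i}:8\le2^i\le n\}$. For each pattern, let $\hat t$ be the largest $t\in\mathcal T$ such that

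$$|\hat p_t(j,z)-\hat p_s(j,z)|\le4C_0\,\sigma_m(s)\qquad\text{for all }s\in\mathcal T,\ s\le t.$$

Put $\hat p(j,z)=\hat p_{\hat t}(j,z)$.

### 3.3. Estimation of $L$

The estimator is the empirical counterpart of (5):

$$\hat L^{[m]}(x)=\sum_{j:\,x_j>0}x_j\ \min_{N\subset\{l\prec j\},\ |N|\le m}\hat p(j,x_N/x_j). \tag{6}$$

It is homogeneous and depends on the data only through their ranks.

**Theorem 4.** *Let $\varepsilon_m=\inf_{0<t\le1}\{B_m(t)+\sigma_m(t)\}$. There is a constant $C$, depending only on $\rho_0$, such that with probability at least $1-1/(dn)$, for all $m\ge1$ and all $x\in\Delta$,*

$$-C\varepsilon_m\ \le\ \hat L^{[m]}(x)-L(x)\ \le\ \psi_L(m)+C\varepsilon_m. \tag{7}$$

*In particular, if $B_m(t)\le ct^\tau$ on $(0,1]$ for some $c\ge1$ and $\tau>0$, then on the same event*

$$\|\hat L^{[m]}-L\|\le\psi_L(m)+2C\,c^{1/(1+2\tau)}\Big(\frac{m\log(dn)}n\Big)^{\tau/(1+2\tau)}. \tag{8}$$

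**Remark 2.** Consider a sequence of laws with $\log d=o(n)$. Suppose that, uniformly along the sequence, $\psi_L(m)\to0$ as $m\to\infty$ and $B_m(t)\to0$ as $t\to0$ for each $m$. Then $\|\hat L^{[m]}-L\|\to0$ in probability when $m$ grows slowly enough. No rate of convergence in (1) is required.

**Remark 3.** The left inequality in (7) does not involve $\psi_L$. Given bounds $\bar\varepsilon_m\ge\varepsilon_m$, the function $\min_m(\hat L^{[m]}+C\bar\varepsilon_m)$ is therefore an upper confidence bound on $\Delta$, whatever the dependence structure. It exceeds $L$ by at most $\min_m\{\psi_L(m)+2C\bar\varepsilon_m\}$, so it also selects $m$.

**Remark 4.** Evaluating (6) at one point involves $O(d^{m+1})$ patterns. The witnesses can instead be chosen greedily, as in Nemhauser, Wolsey and Fisher (1978). Let $f(N)=p(j,x_N/x_j)$, and let $f^*$ be its minimum in (5). By (4), $f$ is nonincreasing and supermodular, so some added witness reduces $f(N)$ by at least $\{f(N)-f^*\}/m$. If $f$ is estimated within $\varepsilon$ on sets of size at most $m'$, then $m'$ greedy steps give $f(N)\le f^*+e^{-m'/m}+2m\varepsilon$. This requires only $O(d^2m')$ patterns.

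## 4. Theoretical examples

We now bound $\psi_L$ independently of $d$ for four kinds of model. The estimator (6) is the same for all of them.

### 4.1. Sparse tail dependence

Let $\chi_{jl}=2-L(\mathbf e_j+\mathbf e_l)=\int\min(w_j,w_l)\,dH$ be the tail dependence coefficients. Then

$$\psi_L(m)\le\max_j\ \min_{|A|\le m}\ \sum_{l\notin A\cup\{j\}}\chi_{jl}. \tag{9}$$

Thus $\psi_L(m)=0$ if each component is asymptotically dependent with at most $m$ others. More generally, (9) covers the analogue of the sparse covariance classes of Bickel and Levina (2008). It places no restriction on dependence that vanishes in the limit.

### 4.2. Factor models

Linear and max-linear models with independent heavy-tailed factors lead to $L(x)=\sum_f\max_ja_{jf}x_j$, where $a_{jf}\ge0$ and $\sum_fa_{jf}=1$. Then

$$\psi_L(m)\le\max_j\ \min_{|A|\le m}\ \sum_{f\notin A}a_{jf}. \tag{10}$$

The number of factors is arbitrary. A factor may affect all the components, so the matrix $(\chi_{jl})$ need not be sparse.

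### 4.3. Random fields

Let $L$ be the s.t.d.f. of a stationary max-stable field at sites $s_1,\dots,s_d\in\mathbb R^D$, and let $\Theta$ be its spectral tail field. This means that $p(j,z)=\mathbb E\{1-\max_lz_l\Theta(s_l-s_j)\}_+$. Let $\omega_R$ be the modulus of continuity of $\Theta$ on $[-R,R]^D$ for the maximum norm. For every integer $h\ge1$,

$$\psi_L(h^D)\le\mathbb E\min\Big\{1,\ \omega_R(2R/h)+\sup_{s\notin[-R,R]^D}\Theta(s)\Big\}. \tag{11}$$

If $\Theta$ is continuous and vanishes at infinity, then $\psi_L(m)\to0$ uniformly over all configurations of sites, however dense or spread out. This applies to the Brown–Resnick fields with fractional variogram (Kabluchko, Schlather and de Haan, 2009).

### 4.4. Logistic distributions

For every s.t.d.f. and $1\le m<d$,

$$\psi_L(m)\le\max_{|N|=m,\ j\notin N}p\Big(j,\sum_{l\in N}\mathbf e_l\Big). \tag{12}$$

For the symmetric logistic model $L(x)=(\sum_jx_j^{1/s})^s$ with $s<1$, this gives $\psi_L(m)\le(m+1)^s-m^s\le m^{s-1}$.

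**Proposition 5.** *The bounds (9)–(12) hold. Moreover, any convex combination $L$ of two s.t.d.f.'s $L_1$ and $L_2$ satisfies $\psi_L(m_1+m_2)\le\max\{\psi_{L_1}(m_1),\psi_{L_2}(m_2)\}$.*

For max-stable samples, Proposition 1 and (8) give the rate $\{m^2\log(dn)/n\}^{2/5}$ when $\psi_L(m)=0$. When $\psi_L(m)\le m^{-a}$ for all $m$, a suitable $m$ gives the rate $\{\log(dn)/n\}^{2a/(5a+4)}$.

**Remark 5.** Suppose $\sum_l\chi_{jl}\le\bar\chi$ for every $j$, where $\chi_{jj}=1$. The Cauchy–Schwarz inequality, applied to the number of $j$ with $x_jw_j>u$, gives for $x\in\Delta$

$$1\le L(x)\sum_{j,l}\int\min(x_jw_j,x_lw_l)\,dH\le2\bar\chi\,L(x).$$

Up to the factor $2\bar\chi$, Theorem 4 then bounds the *relative* error on all of $\mathbb R_+^d\setminus\{0\}$.

## 5. Optimality of the procedure

### 5.1. Best attainable rate

Let $\mathcal C_d(m,\eta,c,\tau)$ be the class of $d$-variate laws with $\psi_L(m)\le\eta$ and $B_m(t)\le ct^\tau$ on $(0,1]$.

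**Theorem 6.** *Let $m\ge1$, $\eta\in[0,1]$, $0<\tau\le2$, $c\ge2(m+1)^\tau$ and $d\ge2(m+1)$. Put*

$$r_n=\min\Big\{1,\ c^{1/(1+2\tau)}\Big(\frac{m+\log d}n\Big)^{\tau/(1+2\tau)}\Big\}.$$

*There is an absolute constant $c_1>0$ such that every estimator $\tilde L$ satisfies*

$$\sup_{\mathcal C_d(m,\eta,c,\tau)}\mathbb P\{\|\tilde L-L\|\ge c_1r_n\}\ge\tfrac13,$$

*even if the margins are known. If $d\ge1+2m(10n)^\tau$, the same holds with $\eta$ in place of $r_n$.*

The restrictions on $c$ and $\tau$ ensure that the class contains the max-stable laws with $\psi_L(m)\le\eta$. For bounded $m$ and $d\ge n$, the second term of (8) is optimal, including the factor $\log d$. In particular, the condition $\log d=o(n)$ cannot be weakened. Taking $\eta=1$ shows that third-order conditions on low-dimensional margins do not by themselves allow consistent estimation.

### 5.2. Necessity of the locality condition

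Theorem 6 concerns the worst structure with a given index. It leaves open whether another method could handle some family on which $\psi_L$ is not small. The next result excludes this for upper confidence bounds.

For $m\ge1$ and a tolerance $b>0$, let $\mathcal P(m,b)$ be the class of laws, in any dimension, such that $B_m(t)\le b+(m+1)^2t^2$ on $(0,1]$. This class contains all max-stable laws and places no restriction on $L$. For given $d$ and $n$, an *upper confidence bound on $\mathcal P(m,b)$* is an estimator $\bar L$ such that $\mathbb P\{\bar L\ge L\text{ on }\Delta\}\ge0.9$ under every $d$-variate law in the class.

**Theorem 7.** *Let $\mathcal L$ be a family of s.t.d.f.'s of arbitrary dimensions, closed under taking margins. The following are equivalent.*

*(a) $\sup_{L\in\mathcal L}\psi_L(m)\to0$ as $m\to\infty$.*

*(b) For every $\epsilon>0$ there are $m$, $b$ and $C$ with the following property. Whenever $n\ge C\log d$, some upper confidence bound on $\mathcal P(m,b)$ satisfies $\mathbb P\{\|\bar L-L\|\le\epsilon\}\ge0.9$ under every $d$-variate law in $\mathcal P(m,b)$ with $L\in\mathcal L$.*

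*(c) For every $\epsilon>0$ there are $m$ and $b$ with the following property. For each $d$, there are a sample size and an upper confidence bound on $\mathcal P(m,b)$ such that $\mathbb P\{\|\bar L-L\|\le\epsilon\}\ge1/2$ under every $d$-variate max-stable law with $L\in\mathcal L$.*

Hence either a logarithmic sample size suffices or none does. The proof rests on a structural fact. If $\psi_L(m)$ is not small for a large $m$, then extreme events can be broken into independent pieces in a way that low-dimensional margins hardly detect, but that increases $L$ appreciably.

To state this, define a *splitting* of $L$ as a measurable, possibly randomized, rule that assigns to each $w$ in (3) a partition of $\{1,\dots,d\}$ into blocks $A$. Replacing $w$ by the vectors $w_A$ yields the s.t.d.f.

$$L'(x)=\int\sum_A\max_{j\in A}x_jw_j\,dH,$$

where the integral includes the randomization. The *cost* of the splitting is

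$$\max_{j\ne l}\int\min(w_j,w_l)\,\mathbb 1\{j\text{ and }l\text{ lie in different blocks}\}\,dH.$$

**Proposition 8.** *For all $\epsilon,\delta\in(0,1)$ there is an integer $m^*$, not depending on the dimension, with the following property. If $\psi_L(m^*)>4\epsilon$, then some margin $L_S$ of $L$ has a splitting $L'$ of cost at most $\delta$ with $\|L'-L_S\|>\epsilon$.*

## 6. Concluding comments

In high dimension, the main obstacle to estimating extremal dependence is bias. A sum of corrected local terms removes it, at a price logarithmic in $d$, for a class of structures that Theorem 7 characterizes.

Some questions remain open. The upper and lower rates differ by the replacement of $m\log d$ with $m+\log d$. We select $m$ only when bounds on $B_m$ are available. The estimator (6) need not be an s.t.d.f.; a closest s.t.d.f. has at most twice its error, but we give no efficient algorithm to find one. Finally, the constants have not been optimized, and a numerical study would be needed to calibrate $C_0$.

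## 7. Proofs

The letter $C$ denotes constants that may change from line to line and depend at most on $\rho_0$.

**Proof of Proposition 1.** We have $q_t(j,z)=t^{-1}\{e^{-\Lambda(tz)}-e^{-\Lambda(tz+t\mathbf e_j)}\}$. Replacing $\Lambda$ by $L$ changes this by at most $2\beta(t)$ and gives

$$\int_{L(z)}^{L(z)+p(j,z)}e^{-tu}\,du.$$

The range of integration has length at most one and lies in $[0,m+1]$. Since $|e^{-tu}-1+tu|\le(tu)^2$, the choice $\rho=1$, $M=-\int u\,du$ gives $B_m(t)\le2\beta(t)+(m+1)^2t^2$. To conclude, use $B_m\le1$ and $\min(1,y^2)\le y^\tau$. ∎

**Proof of Proposition 2.** Put $\kappa=\log(dn)$. Consider the boxes

$$\{E^{(j)}\le v_j,\ E^{(l)}>v_l\text{ for }l\in N\},\qquad|N|\le m,$$

with thresholds in $\{0,1/n,\dots,1\}$. There are at most $\{d(n+1)\}^{m+1}\le e^{4m\kappa}$ of them, and each has probability at most $v_j$. By Bernstein's inequality, the number of observations in a given box differs from its expectation by at most

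$$C\big(\sqrt{nv_jm\kappa}+m\kappa\big), \tag{13}$$

except with probability $2e^{-6m\kappa}$. Let $\Omega_n$ be the event that this bound holds for all $m\ge1$ and all boxes. Its complement has probability at most $\sum_m2e^{-2m\kappa}\le1/(dn)$. We work on $\Omega_n$.

Let $\phi(v)=1-e^{-v}$, and let $G_l(v)$ be the number of $i$ with $E_i^{(l)}\le v$, divided by $n+1$. Then $\phi(\hat E_{il})=G_l(E_i^{(l)})$ almost surely. By (13) with $N=\emptyset$ and monotonicity,

$$|G_l(v)-\phi(v)|\le C\big(\sqrt{v\kappa/n}+\kappa/n\big),\qquad0\le v\le1. \tag{14}$$

Put $b=C_1\kappa/(\sigma n)=C_1\sigma t/m$, where $C_1$ is a large absolute constant. Take $c_0$ small enough that $b\le1/4$. For $0\le v\le t$, let $v^\pm=(1\pm\sigma)v\pm b$, so that $v^+\le1$.

By the arithmetic–geometric mean inequality, the right side of (14) at $v^+$ is less than $(\sigma v+b)/e$ when $C_1$ is large. Since $\phi'\ge1/e$ on $[0,1]$, it follows that $G_l(v^+)>\phi(v)$, and that $G_l(v^-)\le\phi(v)$ when $v^-\ge0$. Therefore

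$$E_i^{(l)}\le v^-\ \Longrightarrow\ \hat E_{il}\le v\ \Longrightarrow\ E_i^{(l)}\le v^+.$$

Consequently $nt\,\hat q_t(j,z)$ is at most the number of observations in the box with $v_j=t^+$ and $v_l=\max\{0,(tz_l)^-\}$. Enlarge this box by rounding its thresholds to the grid, which moves each by at most $1/n\le b$.

The marginal densities are at most one, so moving a threshold by $h$ changes the probability of a box by at most $h$. Comparing with the thresholds $(1-\sigma)t$ and $(1-\sigma)tz_l$, the enlarged box has probability at most

$$(1-\sigma)t\,q_{(1-\sigma)t}(j,z)+2\sigma t+2(m+1)b\ \le\ t\{q_{(1-\sigma)t}(j,z)+C\sigma\}.$$

Since $v_j\le Ct$, the deviation (13) is at most $Cnt(\sigma+\sigma^2)$. This proves the upper bound.

For the lower bound, use the box with $v_j=\max(0,t^-)$ and $v_l=(tz_l)^+$. Shrink it to the grid, and compare with the thresholds $(1+\sigma)t$ and $(1+\sigma)tz_l$ in the same way. ∎

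**Proof of Proposition 3.** Write $\mathcal A=a_0-f(a_1-a_0,a_2-a_1)$. Here $f(u,v)=u^2/(v-u)$ if $u\ne0$ and $v/u>r_0$, and $f(u,v)=u/(r_0-1)$ otherwise. The two formulas agree when $v=r_0u$, and $|f|\le|u|/(r_0-1)$, so $f$ is continuous.

In the first region the partial derivatives of $f$ are $(2r-1)/(r-1)^2$ and $-1/(r-1)^2$, where $r=v/u>r_0$. They are bounded. Both regions are finite unions of convex cones, so $\mathcal A$ is Lipschitz. Moreover, direct substitution gives

$$\mathcal A\big(p+Mt^\rho,\ p+M(2t)^\rho,\ p+M(4t)^\rho\big)=p\qquad\text{for all }\rho\ge\rho_0,\ M\in\mathbb R. \tag{15}$$

If $\sigma_m(t)>c_0$, the claim is trivial for $C_0\ge1/c_0$. Otherwise fix $\beta\in(B_m(8t),2]$, and choose $\rho\ge\rho_0$ and $M$ such that $|q_s-p-Ms^\rho|\le\beta$ for all $s\le8t$.

Let $s\in\{t,2t,4t\}$ and $\sigma=\sigma_m(s)$. Since $q_{2s}$ and $p$ lie in $[0,1]$, we have $|M|(2s)^\rho\le3$. By the mean value theorem,

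$$|M|s^\rho\,|(1\pm\sigma)^\rho-1|\le6\sigma\rho\,(3/4)^\rho\le C\sigma.$$

Proposition 2 now yields $|\hat q_s-p-Ms^\rho|\le\beta+C\sigma_m(t)$. Apply (15) and the Lipschitz property, and let $\beta\downarrow B_m(8t)$. Truncation to $[0,1]$ does not increase the error. ∎

**Proof of Theorem 4.** Work on $\Omega_n$. Let $t^*$ be the largest $t\in\mathcal T$ with $B_m(8t)\le\sigma_m(t)$. It exists because $\sigma_m\ge1$ at the smallest point of $\mathcal T$.

For $s\le t^*$ in $\mathcal T$, Proposition 3 gives $|\hat p_s-p|\le2C_0\sigma_m(s)$. Hence $\hat t\ge t^*$ for every pattern, and

$$|\hat p-p|\le|\hat p_{\hat t}-\hat p_{t^*}|+|\hat p_{t^*}-p|\le6C_0\,\sigma_m(t^*).$$

Let $t\in(0,1]$. If $t\le16t^*$, then $\sigma_m(t^*)\le4\sigma_m(t)$. If $t>16t^*$, then $2t^*\in\mathcal T$, and the maximality of $t^*$ gives

$$B_m(t)\ge B_m(16t^*)>\sigma_m(t^*)/\sqrt2.$$

Thus $\sigma_m(t^*)\le4\varepsilon_m$, and $|\hat p-p|\le24C_0\varepsilon_m$ for all patterns of size $m$. Comparing (5) with (6), we get $\|\hat L^{[m]}-L^{[m]}\|\le24C_0\varepsilon_m$. Since $L\le L^{[m]}\le L+\psi_L(m)$ on $\Delta$, this proves (7).

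For (8), take $t=\{m\log(dn)/(nc^2)\}^{1/(1+2\tau)}$ if this is at most one. Otherwise the right side of (8) exceeds one, and the bound is trivial. ∎

**Proof of Proposition 5.** Fix $x$ and $j$, and put $z=x_{\{l\prec j\}}/x_j$. For (9)–(11), it suffices to choose $N$ so that $p(j,z_N)-p(j,z)$ is at most the stated bound.

For (9), take $N=A\cap\{l\prec j\}$. By (4), the difference is at most $\sum_{l\notin A\cup\{j\}}\int\min(w_j,w_l)\,dH$.

For (10), note that $p(j,z)=\sum_f(a_{jf}-\max_lz_la_{lf})_+$. For each $f\in A$, put in $N$ an index that maximizes $z_la_{lf}$. The terms with $f\in A$ are then unchanged, and each other term changes by at most $a_{jf}$.

For (11), divide $s_j+[-R,R]^D$ into $h^D$ equal cubes. In each cube, choose a site with the largest $z_l$. Then $\max_lz_l\Theta(s_l-s_j)$ exceeds the maximum over the chosen sites by at most $\omega_R(2R/h)+\sup_{s\notin[-R,R]^D}\Theta(s)$.

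For (12), let $N_j$ consist of the $m$ immediate predecessors of $j$, or of all predecessors if there are fewer. For given $w$ and $u>0$, put

$$T_u=\{j:x_jw_j>u\},\qquad J_u=\{j\in T_u:N_j\cap T_u=\emptyset\}.$$

By (4), and for any choice of witnesses $N_j$,

$$L^{[m]}(x)\le\int\!\!\int_0^\infty|J_u|\,du\,dH,\qquad L(x)=\int\!\!\int_0^\infty\mathbb 1\{T_u\ne\emptyset\}\,du\,dH. \tag{16}$$

To each element of $J_u$ other than the first, associate the preceding element $j'$ of $T_u$. This map is injective, and the set $N'_{j'}$ of the $m$ immediate successors of $j'$ is disjoint from $T_u$. Hence

$$L^{[m]}(x)-L(x)\le\sum_{j'}\int\big(x_{j'}w_{j'}-\max_{l\in N'_{j'}}x_lw_l\big)_+\,dH,$$

where the sum is over the indices with at least $m$ successors. Since $x_l\ge x_{j'}$ for $l\in N'_{j'}$, (12) follows.

For a convex combination, take the union of the two sets of witnesses. ∎

**Proof of Theorem 6.** We first construct a *star* with center $0$ and leaves $1,\dots,J$. Given functions $a_r:(0,\infty)\to[0,1]$, take independent Poisson processes on $(0,\infty)$ of three kinds.

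- For each $r$, a process with intensity $a_r(s)$. A point $s$ offers the value $s$ to leaf $r$ and the value $Js$ to the center.
- For each $r$, a process with intensity $1-a_r(s)$, whose points are offered to leaf $r$ only.
- A process with intensity $1-J^{-1}\sum_ra_r(s/J)$, whose points are offered to the center only.

Let $E^{(j)}$ be the smallest value offered to $j$, and put $X=-E$. The margins of $E$ are standard exponential, and

$$\Lambda(v)=\sum_{j=0}^Jv_j-\sum_{r=1}^J\int_0^{\min(v_0/J,\,v_r)}a_r(s)\,ds.$$

We use $a_r(s)=a+\gamma_r\mathbb 1\{s\le t_0/J\}$ with $a,\gamma_r\ge0$. Then

$$L(v)=\sum_jv_j-\sum_r(a+\gamma_r)\min(v_0/J,v_r), \tag{17}$$

$$|\Lambda(v)-L(v)|\le\frac{(v_0-t_0)_+}J\sum_{r:\,v_r>0}\gamma_r. \tag{18}$$

*The term $r_n$.* Take $G=\lfloor d/(m+1)\rfloor\ge2$ independent stars with $J=m$ and $a=1/2$. Any remaining components are independent. Under $P_0$, all the $\gamma_r$ vanish. Under $P_{g,\omega}$, star number $g$ has $\gamma_r=\epsilon\omega_r$ with $\omega\in\{0,1\}^m$, and the other stars are unchanged. Here $\epsilon=c_2r_n$ with $c_2\le1/4$, and $t_0=(4\epsilon/c)^{1/\tau}$.

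By (9), $\psi_L(m)=0$. By (18) and Proposition 1,

$$B_m(t)\le2\epsilon\,\mathbb 1\{t>t_0\}+(m+1)^\tau t^\tau\le ct^\tau.$$

All these laws therefore belong to the class.

For $m\ge8$, there are at least $2^{m/8}$ vectors $\omega$ at Hamming distance at least $m/8$ from each other and from zero (Tsybakov, 2009, Lemma 2.9). For $m<8$, use the single vector $(1,\dots,1)$. Letting $g$ vary, we obtain $Q\ge2$ alternatives to $P_0$, with $\log Q\ge c_3(m+\log d)$ for an absolute $c_3>0$.

For any two of these $Q+1$ laws, some star has a set $A$ of at least $m/16$ leaves that are perturbed under one law and not under the other. Evaluate (17) at $v_0=1$, $v_r=\mathbb 1\{r\in A\}/m$, and normalize. The two s.t.d.f.'s are at distance at least $\epsilon/32$.

The Kullback–Leibler divergence between Poisson processes with intensities $\lambda$ and $\lambda_0$ is at most $\int(\lambda-\lambda_0)^2/\lambda_0$. Each of the three kinds of process contributes at most $2t_0\epsilon^2$. The observations are functions of these processes, so

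$$\mathrm{KL}(P_{g,\omega}^{\otimes n},P_0^{\otimes n})\le6nt_0\epsilon^2\le6c_2^2(m+\log d)\le\tfrac1{100}\log Q$$

when $c_2$ is small enough.

Theorem 2.5 of Tsybakov (2009) states the following. Suppose that $Q+1\ge3$ parameters are $2s$-separated, and that the average divergence to $P_0$ is at most $\alpha\log Q$, with $\alpha<1/8$. Then, under one of the laws, any estimator errs by at least $s$ with probability at least

$$\frac{\sqrt Q}{1+\sqrt Q}\Big(1-2\alpha-\sqrt{2\alpha/\log Q}\Big).$$

For $\alpha=1/100$ this exceeds $1/3$, which proves the first claim.

*The term $\eta$.* Take one star with $J=d-1$, $a=0$ and $t_0=1/(10n)$. Compare the law with all $\gamma_r=0$ to the law with all $\gamma_r=\eta$.

For both, (17) gives $\psi_L(m)\le\psi_L(0)\le\eta$. In Proposition 1 we may take $\beta(t)=(m/J)\mathbb 1\{t>t_0\}$. Since $2m/J\le t_0^\tau\le(c/2)t_0^\tau$, both laws belong to the class.

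Their s.t.d.f.'s differ by $\eta/2$ at the point $v_0=1/2$, $v_r=1/(2J)$. The intensities differ by at most $3t_0$ in total, so the two samples can be coupled to agree with probability at least $0.7$. Under one of the laws, any estimator thus errs by at least $\eta/4$ with probability at least $0.35$. ∎

**Proof of Proposition 8.** Three properties of splittings follow from the definition. First, $L'\ge L$ and, by (4), $L'^{[m]}\ge L^{[m]}$. Second, a splitting of a splitting is a splitting, with cost at most the sum of the two costs. Third, a splitting restricts to any margin without increasing its cost.

Steps 1 and 2 below use the random shifting device of Hochbaum and Maass (1985). Step 3 counts connected components locally, in the spirit of Chazelle, Rubinfeld and Trevisan (2005). Define

$$K=\frac2\delta,\qquad K'=\frac{e^K}\epsilon,\qquad\delta'=\frac{\delta e^{-K}}2,\qquad r=\Big\lceil\frac{e^{K+K'}(1+2/\delta')}\epsilon\Big\rceil,\qquad m^*=3^{2r+1}.$$

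Choose $x\in\Delta$ with $L^{[m^*]}(x)>L(x)+4\epsilon$.

*Step 1: making the coordinates of $w$ comparable.* Let $\xi$ be uniform on $[0,1)$. Group the positive coordinates of $w$ according to the value of $\lfloor\xi+K^{-1}\log w_j\rfloor$. Two of them are separated with probability at most $|\log(w_j/w_l)|/K$. Since

$$\min(w_j,w_l)\,|\log(w_j/w_l)|\le(w_j+w_l)/e,$$

the cost is at most $\delta/2$. Call the resulting s.t.d.f. $L_1$. If $L_1(x)>L(x)+\epsilon$, we are done. Otherwise

$$L_1^{[m^*]}(x)>L_1(x)+3\epsilon. \tag{19}$$

Divide each nonzero spectral vector of $L_1$ by its smallest positive coordinate, and multiply the measure by the same factor. This gives a representation $H_1$ of $L_1$ in which every $w_j$ lies in $\{0\}\cup[1,e^K]$. In particular $H_1\{w_j>0\}\le1$. The rescaling does not affect splittings that depend only on the support of $w$, nor their costs.

*Step 2: making the coordinates of $x$ comparable.* With a new uniform variable $\xi$, let

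$$S_i=\{j:x_j>0,\ \lfloor\xi+\log x_j/K'\rfloor=i\}.$$

Fix $w$ with $\max_jx_jw_j>0$. Let $x^*$ be the largest $x_j$ on the support of $w$, so that $x^*\le\max_jx_jw_j$. The fractional part $V$ of $\xi+\log x^*/K'$ is uniform.

In the sum $\sum_i\max_{j\in S_i}x_jw_j$, the group containing $x^*$ contributes at most $\max_jx_jw_j$, and higher groups contribute nothing. The $h$th lower group contributes at most $e^Kx^*e^{-K'(V+h-1)}$. The sum of these bounds over $h\ge1$ has expectation $e^Kx^*/K'=\epsilon x^*$. Integrating over $w$, we find a value of $\xi$ for which

$$\sum_iL_1(x_{S_i})\le(1+\epsilon)L_1(x)\le L_1(x)+\epsilon.$$

Restricting the witnesses of each $j$ to its own group shows that $L_1^{[m^*]}(x)\le\sum_iL_1^{[m^*]}(x_{S_i})$. By (19), some group $S$ therefore satisfies

$$L_1^{[m^*]}(x_S)>L_1(x_S)+2\epsilon\sum_{j\in S}x_j. \tag{20}$$

From now on, consider only the coordinates in $S$. By homogeneity we may assume that $e^{-K'}\le x_j\le1$ on $S$.

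*Step 3: splitting along a sparse graph.* Let $T=\{j\in S:w_j>0\}$. For a graph $G$ on $S$, let $G[T]$ be the subgraph induced by $T$. Start from the empty graph, and add an edge $\{j,l\}$ as long as some pair satisfies

$$H_1\{j,l\in T\text{ and lie in different components of }G[T]\}>\delta'.$$

The $H_1$-integral of the number of components of $G[T]$ is initially at most $|S|$. It decreases by more than $\delta'$ at each step. The process thus stops with at most $|S|/\delta'$ edges.

Split each $w$ along the components of $G[T]$, and call the result $L'$. This costs at most $e^K\delta'=\delta/2$. Hence $L'$ is a splitting of $L_S$ with cost at most $\delta$.

It remains to bound $L'$ from below. Replace each vertex $j$ of $G$ by a path with $\deg(j)+1$ nodes. The first node is called $v_j$, and each other node carries one of the edges incident to $j$. The new graph $\tilde G$ has degrees at most three and at most $|S|(1+2/\delta')$ nodes. Take as witnesses

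$$N_j=\{l\in S:\ l\prec j,\ \operatorname{dist}_{\tilde G}(v_l,v_j)\le2r\},$$

so that $|N_j|\le m^*$. Define $T_u$ and $J_u$ as in (16). For distinct $j,l\in J_u$, the nodes $v_j$ and $v_l$ are more than $2r$ apart, since otherwise one index would be a witness of the other.

Let $A$ be a component of $G[T]$. The set $\tilde A$ of nodes that replace its vertices is connected in $\tilde G$. If $A$ contains two or more elements of $J_u$, each of them has at least $r$ nodes of $\tilde A$ within distance $r$, and these sets of nodes are disjoint. In all cases,

$$|J_u\cap A|\le\mathbb 1\{T_u\cap A\ne\emptyset\}+|\tilde A|/r.$$

Sum over $A$, and integrate over $u\in(0,e^K)$ and over $w$. Each node is present on a set of $H_1$-measure at most one, so (16) gives

$$L_1^{[m^*]}(x_S)\le L'(x_S)+\frac{e^K|S|(1+2/\delta')}r\le L'(x_S)+\epsilon\sum_{j\in S}x_j.$$

Together with (20) and $L_1\ge L$, this yields $L'(x_S)>L(x_S)+\epsilon\sum_{j\in S}x_j$. ∎

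**Proof of Theorem 7.** *(a) implies (b).* Choose $m$ with $\psi_L(m)\le\epsilon/2$ on $\mathcal L$. With $C$ as in (7), choose $b$ and $t\le1$ such that $C\{b+(m+1)^2t^2\}\le\epsilon/8$. If $n/\log d$ is large enough, then $C\sigma_m(t)\le\epsilon/8$ as well.

By (7), $\bar L=\hat L^{[m]}+\epsilon/4$ is then an upper confidence bound on $\mathcal P(m,b)$. When $L\in\mathcal L$, it satisfies $\|\bar L-L\|\le\epsilon$ with probability at least $1-1/(dn)\ge0.9$.

*(b) implies (c).* This holds because max-stable laws belong to $\mathcal P(m,b)$.

*(c) implies (a).* Suppose that (a) fails. Since $\psi_L$ is nonincreasing, there is $\epsilon\in(0,1)$ with $\sup_{\mathcal L}\psi_L(m')>4\epsilon$ for all $m'$.

Take any $m$ and $b$, and choose $\delta\in(0,1)$ with $m(m+1)\delta\le b$. By Proposition 8 and closure under margins, there are $L\in\mathcal L$, a splitting $L'$ of cost at most $\delta$, and $x\in\Delta$ such that $L'(x)>L(x)+\epsilon$.

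Let $z\in[0,1]^d$ have at most $m+1$ nonzero coordinates. For given $w$, let $l$ maximize $z_lw_l$. Each block that does not contain $l$ contributes at most $\min(w_j,w_l)$ to $L'(z)$, for some $j$ in that block with $z_j>0$. Hence

$$0\le L'(z)-L(z)\le\binom{m+1}2\delta. \tag{21}$$

Let $(\Gamma,w)$ run through the points of a Poisson process with intensity $d\Gamma\,dH$, and put $E^{(j)}=\min\Gamma/w_j$ and $X=-E$. This defines a max-stable law $P$ with s.t.d.f. $L$. Define $P'$ by replacing the points with $\Gamma\le t_0$ by an independent Poisson process on the same range, built from the spectral measure of $L'$. Under $P'$,

$$\Lambda(v)=\int\Big\{\big(\max_jv_jw_j-t_0\big)_++\sum_A\min\big(t_0,\max_{j\in A}v_jw_j\big)\Big\}\,dH.$$

It follows that $L\le\Lambda\le L'$, so the margins are standard exponential. Since $w$ is bounded, $\Lambda=L'$ near the origin, so $P'$ has s.t.d.f. $L'$. By (21) and Proposition 1, $P'$ belongs to $\mathcal P(m,b)$, whatever the value of $t_0$.

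Both spectral measures are finite, so $P'$ tends to $P$ in total variation as $t_0\to0$. Given any $n$, choose $t_0$ such that the laws of the two samples are within $0.1$ in total variation. Any upper confidence bound satisfies $\bar L(x)\ge L'(x)>L(x)+\epsilon$ with probability at least $0.9$ under $P'$, and hence at least $0.8$ under $P$. This contradicts (c). ∎
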